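\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\go}{\rightsquigarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{The Threshold of Symplectic Rigidity\\ for Diffusions with Rough Hamiltonian Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hamiltonian system in $\bR^d$ that is driven by an additive white noise is known to have a symplectic flow if $\nabla H\in L^{r,q}$ with $d/r+2/q<1$. We find all exponents for which such flows obey Gromov's non-squeezing theorem, Hofer's energy-capacity inequality and the Conley-Zehnder fixed point theorem. For $d\ge4$, each of the three holds exactly when $d/r+2/q\le1$ and $r>d$. For all other exponents, including the critical endpoint $(r,q)=(d,\infty)$, the flow of a bounded Hamiltonian can carry almost every point of a cube into any given connected open set of larger volume, with probability as close to one as we wish. In our examples the equation has a unique strong solution from every initial point, and the flow is smooth and symplectic off a closed null set.
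\end{abstract}

\section{Introduction}

Let $d=2n$, write $x=(y,z)\in\bR^n\times\bR^n$, and set $J(y,z)=(z,-y)$. We study the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX=J\nabla H(X,t)\,dt+\s\,dB,\qquad X(a,0)=a,\qquad 0\le t\le1,
\end{equation}
where $\s>0$ and $B$ is a standard Brownian motion. If $H$ is smooth, then
\[
\phi(a)=X(a,1)-\s B(1)
\]
is the time-one map of the Hamiltonian $H(x+\s B(t),t)$. Hence $\phi$ does much more than preserve volume. By theorems of Gromov [G], Hofer [H], and Conley and Zehnder [CZ], it has the following properties. We phrase them so that they make sense for a map that is only defined almost everywhere.

\begin{itemize}
\item[{\bf(G)}] If $\phi$ sends almost every point of a ball of radius $R$ into the cylinder $\{y_1^2+z_1^2\le\rho^2\}$, then $\rho\ge R$.
\item[{\bf(H)}] If $H$ has compact support and $\phi$ sends almost every point of a closed ball of radius $R$ into a closed set disjoint from that ball, then
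\[
\|H\|:=\int_0^1\big(\sup H(\cdot,t)-\inf H(\cdot,t)\big)\,dt\ \ge\ \pi R^2 .
\]
\item[{\bf(CZ)}] If $H$ is $2\pi\bZ^d$-periodic in $x$, then $\operatorname{ess\,inf}_a|\phi(a)-a|=0$.
\end{itemize}

Write $L^{r,q}=L^q([0,1];L^r(\bR^d))$, with $\bR^d$ replaced by a period cell in the periodic case. Rezakhanlou [R] obtained moment bounds for $D_aX$ when $\nabla H\in L^{r,q}$ and $d/r+2/q<1$, and deduced that the flow is symplectic. He named applications to symplectic topology as a main motivation, and conjectured that some form of his bounds persists for $d/r+2/q=1$ and even for $d/r+2/q>1$. This raises the question of how rough $H$ can be before the flow ceases to obey symplectic topology. We show that the exact answer is the Ladyzhenskaya-Prodi-Serrin condition with one endpoint removed:
\begin{equation}\label{lps}
\frac dr+\frac2q\le1,\qquad r>d .
\end{equation}

When \eqref{lps} fails, SDE \eqref{sde} may be ill posed. We do not wish to exploit this, so we work with a class of Hamiltonians whose flows are unambiguous. Given $r,q\in[1,\infty]$, we call a bounded Borel function $H$ \emph{tame} if it has compact support in $\bR^d\times(0,1)$, and there are a finite set $F\subset\bR^d$ and a compact set $\cC\subset(0,1)$ such that
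\begin{itemize}
\item $H$ is smooth outside $F\times\cC$;
\item $\cC$ can be covered by $O(h^{-1/2})$ intervals of length $h$, as $h\to0$;
\item $|\nabla H(x,t)|\le C/\dist(x,F)$ and $\nabla H\in L^{d,\infty}\cap L^{r,q}$.
\end{itemize}
Periodic tame Hamiltonians are defined in the same way on $\bR^d/2\pi\bZ^d$. As we will see in Lemma~2.1, for a tame $H$ the equation \eqref{sde} has a unique strong solution from every initial point, and $\phi$ is a smooth symplectic embedding of $\bR^d\setminus N$ for a random closed null set $N$. Our main result is as follows.

\begin{theorem}\label{th1.1}
Let $r,q\in[1,\infty]$ and $\s>0$.
\begin{itemize}
\item[(i)] If \eqref{lps} holds and $\nabla H\in L^{r,q}$, then {\rm(G)}, {\rm(H)} and {\rm(CZ)} hold almost surely.
\item[(ii)] If \eqref{lps} fails and $\e>0$, then each of {\rm(H)} and {\rm(CZ)} is violated by some tame Hamiltonian with probability at least $1-\e$. The same is true of {\rm(G)} when $d\ge4$.
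\end{itemize}
\end{theorem}

For $d=2$, property (G) is just the conservation of area. In part (i), $\phi$ comes from the flow of homeomorphisms constructed by Luo and Zhao [LZ], and the statement is a short consequence of their work. The new content is part (ii), which we derive from two stronger theorems. We say that a statement holds with \emph{overwhelming probability} if it holds on an event of probability at least $1-Ce^{-c/\s^2}$, where $C,c>0$ do not depend on $\s$.

\begin{theorem}\label{th1.2}
Assume that $d\ge4$ and that \eqref{lps} fails. For every connected open set $V\subset\bR^d$ of volume greater than $1$, there is a tame Hamiltonian, independent of $\s$, such that with overwhelming probability
\begin{equation}\label{cube}
\phi\big([0,1]^d\setminus N\big)\subset V .
\end{equation}
\end{theorem}

\begin{theorem}\label{th1.3}
Assume that $d\ge2$ and that \eqref{lps} fails.
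\begin{itemize}
\item[(i)] For every $\e>0$ there is a tame $H$ with $\|H\|<\e$ such that, with overwhelming probability, $|\phi(a)|\ge2$ for all $a\notin N$ with $|a|\le1$.
\item[(ii)] There are a periodic tame $H$ and a constant $\gamma>0$ such that, with overwhelming probability, $|\phi(a)-a|\ge\gamma$ for all $a\notin N$.
\end{itemize}
\end{theorem}

A tame drift has critical size, so a single Hamiltonian can exhibit both kinds of behavior.

\begin{corollary}\label{cor1.1}
Let $H$ be given by Theorem~1.2 for $V=\{y_1^2+z_1^2<\rho^2\}$, where $0<\rho<1/2$. The probability of \eqref{cube} tends to $1$ as $\s\to0$, and equals $0$ for all sufficiently large $\s$.
\end{corollary}

\noindent{\bf Remark 1.1} It is essential that $N$ be a null set. By a lemma of Katok [K], a smooth Hamiltonian flow can already move all but a small proportion of the cube into $V$. Gromov's theorem concerns the thin remainder, and it is this remainder that we remove. \qed

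\noindent{\bf Remark 1.2} Our Hamiltonians are limits of smooth ones for the Hofer norm $\|\cdot\|$, so they belong to the completion discussed in [R, Remark~1.2]. They are discontinuous on $F\times\cC$, and we do not know whether continuous examples exist. We also make no claim about the weak differentiability of $\phi$ across $N$. Thus we do not settle the conjecture of [R] on moments of $D_aX$. We show that no bound valid for all drifts in $L^{r,q}$ can yield (G), (H) or (CZ) once \eqref{lps} fails. \qed

The closest earlier work is the following.

\medskip\noindent{\bf 1.} For $d/r+2/q<1$, strong well-posedness is due to Krylov and R\"ockner [KR]. Sobolev flows were obtained in [FF], [MNP] and [R].

\medskip\noindent{\bf 2.} The critical line was treated by Beck et al.\ [BFGM], R\"ockner and Zhao [RZ], and Luo and Zhao [LZ]. The last paper covers all of \eqref{lps}.

\medskip\noindent{\bf 3.} Luo and Zhao also give a divergence-free drift in $L^{d,\infty}$ with no strong solution from the origin. Hess-Childs and Rowan [HR] give examples without strong solutions for drifts of negative regularity. The phenomenon studied here is different, since our equations are strongly well posed.

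\medskip\noindent{\bf 4.} Biran [Bi] discovered that the complement of a Lagrangian skeleton can be symplectically small. Sackel et al.\ [SSVZ] squeezed a $4$-ball with a Lagrangian disc removed. Opshtein and Schlenk [OS] embedded a $4$-ball with finitely many Lagrangian discs removed into any connected symplectic $4$-manifold of larger volume. These results suggest the shape of Theorem~1.2, but they produce embeddings rather than flows, and involve no noise.

\medskip\noindent{\bf 5.} Buhovsky et al.\ [BHS] constructed Hamiltonian homeomorphisms with a single fixed point. A uniform limit of Hamiltonian diffeomorphisms of the torus always has at least one.

\medskip
Our key tool is a Hamiltonian, singular at one point in space, whose flow pulls apart neighborhoods of two transverse Lagrangian planes. Like the examples of Aizenman [A] and Depauw [D], it acts on infinitely many scales. The difficulty is that a drift of critical size beats the noise only by a bounded factor. A step performed at any one scale fails with a fixed positive probability, so a construction with one step per scale cannot be expected to work. We therefore perform each step twice, and arrange that one success out of two is enough. The singular times then form a Cantor set, and the construction succeeds as soon as a percolation on the binary tree survives. This use of redundancy is borrowed from the theory of reliable circuits [MS].

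The paper is organized as follows.
\begin{itemize}
\item Section~2 derives Theorem~1.2 from a cutting theorem and a shearing theorem.
\item Section~3 proves the cutting theorem.
\item Section~4 proves the shearing theorem.
\item Section~5 contains the proofs of Theorems~1.3 and~1.1, and of Corollary~1.1.
\end{itemize}

\section{Proof of Theorem 1.2}

Until the proof of Theorem~1.1, we fix $(r,q)$ for which \eqref{lps} fails. We write $\cB_\rho=\{|x|\le\rho\}$, $K^\e$ for the closed $\e$-neighborhood of $K$, and $\osc_IB=\sup_{s,t\in I}|B(t)-B(s)|$. A \emph{box} is a product of bounded intervals of positive length.

Let $H$ be tame. For each Brownian path, $X-\s B$ solves an ordinary differential equation with continuous coefficients that are smooth in $x$, as long as $(X,t)\notin F\times\cC$. Let $N$ be the set of $a$ for which the maximal solution avoiding $F\times\cC$ is not defined on all of $[0,1]$. By standard ODE theory, $N$ is closed and $\phi$ is a symplectic embedding of $\bR^d\setminus N$. For $a\notin N$, the path $X(a,\cdot)$ is the only continuous solution of \eqref{sde}.

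\begin{lemma}\label{lem2.1}
Almost surely $N$ has Lebesgue measure zero. Moreover $\bP(a\in N)=0$ for every $a$.
\end{lemma}

For compact sets $K,K'\subset\bR^d$, we write $K\go K'$ if there is a tame $H$ with the following property: for every $\e>0$ there is $\e'>0$ such that, with overwhelming probability,
\[
X(a,1)\in(K')^\e\qquad\text{for all }a\in K^{\e'}\setminus N .
\]
We may replace $X(a,1)$ with $\phi(a)$ here, because for any fixed $\e>0$ we have $\s\osc_{[0,1]}B\le\e$ with overwhelming probability. We may also shrink $K$ or enlarge $K'$.

\begin{lemma}\label{lem2.2}
(i) The relation $\go$ is transitive, and the Hofer norms of the Hamiltonians add.

(ii) If $\Phi$ is the time-one map of a smooth Hamiltonian of compact support, then $K\go\Phi(K)$, by a Hamiltonian of the same Hofer norm.

(iii) If $\Phi$ is a symplectic embedding into $\bR^d$ of a neighborhood of a compact convex set containing $K$, then $K\go\Phi(K)$.
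\end{lemma}

Both lemmas are proved at the end of this section. We next state the cutting theorem and its consequence for the relation $\go$. Set
\[
\kappa=10^{-2},\qquad S^-=\{|z|\le\kappa\},\qquad S^+=\{|y|\le\kappa\}.
\]

\begin{theorem}\label{th2.1}
There is a tame Hamiltonian $G$, supported in $\cB_1\times(0,1)$ and with $F=\{0\}$, such that with overwhelming probability no $a\in S^-\setminus N$ satisfies $X(a,1)\in S^+$.
\end{theorem}

\begin{corollary}\label{cor2.1}
Let $x_i+\cB_\ell$ be finitely many disjoint balls. Let $K$ be a compact set whose part in $x_i+\cB_\ell$ lies in $x_i+\{|z|<\kappa\ell\}$, for each $i$. Let $K'$ be obtained from $K$ by replacing each of these parts with $x_i+(\cB_\ell\cap\{|y|\ge\kappa\ell\})$. Then $K\go K'$, by a Hamiltonian of Hofer norm at most $2\ell^2\sup|G|$.
\end{corollary}

The shearing theorem says that cuts allow us to apply a non-symplectic linear map to a box. Let $n\ge2$ and $m=n-1$, and write $x=(y_1,z_1,x')$ with $x'\in\bR^{2m}$.

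\begin{theorem}\label{th2.2}
Let $I\subset\bR$ and $Q\subset\bR^{2m}$ be closed boxes, let $v\in\bR^{2m}$, and set
\[
\Sigma=\{x:\ y_1\in[0,1],\ z_1\in I,\ x'\in Q+y_1v\}.
\]
Then $[0,1]\times I\times Q\go\Sigma^\e$ for every $\e>0$.
\end{theorem}

We also need a theorem of Schlenk [S, Theorem~3]. Let $V$ be a connected symplectic $2n$-manifold of finite volume. For $A>1$, let $p_A$ be the supremum of the proportions of $V$ that can be filled by a symplectic image of a product of $n$ open discs with areas $b,\dots,b,Ab$, where $b>0$ is free. Then $p_A\to1$ as $A\to\infty$.

\bigskip\noindent{\bf Proof of Theorem 1.2. Step 1.} Set
\[
\Pi(a_1,\dots,a_n)=\{x:\ 0\le y_i\le1,\ 0\le z_i\le a_i\ \text{ for all } i\}.
\]
Any box whose $n$ planar factors have areas $a_i$ is the image of this one under an affine symplectic map. Let $k\ge1$ and $\tau=1+1/k$. We claim that if $a_1\le a_n$, then
\begin{equation}\label{thin}
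\Pi(a_1,\dots,a_n)\go\Pi(\tau a_1/k,\ \tau a_2,\dots,\tau a_{n-1},\ \tau^3ka_n).
\end{equation}
Apply Theorem~2.2 with the vector $v$ of length $ka_n$ in the $z_n$ direction. The set $\Sigma$ is defined by the same inequalities as $\Pi$, except that $0\le z_n-ka_ny_1\le a_n$. Consider the linear symplectic map that replaces $y_1$ and $y_n$ with
\[
\tilde y_1=y_1-\frac{z_n}{ka_n},\qquad \tilde y_n=y_n-\frac{z_1}{ka_n},
\]
and keeps the other coordinates. On $\Sigma$ we have
\[
\tilde y_1\in[-1/k,0],\quad z_1\in[0,a_1],\quad \tilde y_n\in[-1/k,1],\quad z_n\in[0,(k+1)a_n].
\]
So the image of $\Sigma$ lies in a box with areas $a_1/k,a_2,\dots,a_{n-1},\tau^2ka_n$. For small $\e$, the image of $\Sigma^\e$ lies in a box whose areas are $\tau$ times larger. Lemma~2.2 now gives \eqref{thin}.

{\bf Step 2.} Start with $[0,1]^d=\Pi(1,\dots,1)$, and use \eqref{thin} with each of the indices $1,\dots,n-1$ in the role of the first. We obtain
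\[
[0,1]^d\go\Pi_k:=\Pi\big(\tau^{n-1}/k,\dots,\tau^{n-1}/k,\ \tau^{3(n-1)}k^{n-1}\big).
\]
As $k\to\infty$, the volume of $\Pi_k$ tends to $1$, and the ratio of its last area to the others tends to infinity. We may assume that $V$ is bounded, by passing to a connected open subset. A closed rectangle has a neighborhood that embeds symplectically into any disc of larger area. Hence, by Schlenk's theorem, a neighborhood of $\Pi_k$ embeds symplectically into $V$ when $k$ is large. By Lemma~2.2, $[0,1]^d\go K'$ for a compact set $K'\subset V$. This implies \eqref{cube}. \qed

\noindent{\bf Proof of Lemma 2.1.} Fix a Brownian path that is H\"older continuous with exponent $1/3$. Let $a\in N$, and let $T$ be the lifetime of the maximal solution. Then $T\in\cC$ and $\liminf_{t\uparrow T}\dist(X(a,t),F)=0$, since otherwise the solution could be continued. Let $s<T$ and $\rho=\dist(X(a,s),F)$. If $\rho>0$, follow the solution from time $s$ until its distance to $F$ first equals $\rho/2$. The bound on $\nabla H$ gives
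\[
\rho/2\le 2C(T-s)/\rho+\s\osc_{[s,T]}B .
\]
Hence $\rho\le C'(T-s)^{1/3}$, where $C'$ depends on the path but not on $a$.

Cover $\cC$ by $O(h^{-1/2})$ open intervals $(s_i,s_i+h)$. Every $a\in N$ survives until some time $s_i$ at which $\dist(X(a,s_i),F)\le C'h^{1/3}$. The map $X(\cdot,s_i)$ is injective and preserves volume on its domain. So $N$ has measure $O(h^{d/3-1/2})$, and this tends to $0$ with $h$. In the periodic case the same argument applies on the torus.

Finally, $H$ vanishes on some time interval $[0,t_0]$ with $t_0>0$. The null set $N+\s B(t_0)$ depends only on the increments of $B$ after $t_0$. Since $a+\s B(t_0)$ is independent of these increments and has a density, $\bP(a\in N)=0$. \qed

\noindent{\bf Proof of Lemma 2.2.} For (i), run the two Hamiltonians one after the other at double speed. The result is tame. By Brownian scaling, its flow is the composition of the two flows with $\s/\sqrt2$ in place of $\s$. For (ii), reparametrize time so that the Hamiltonian vanishes near $t=0$ and $t=1$. Gronwall's inequality gives $\sup_a|X(a,1)-\Phi(a)|\le C\s\osc_{[0,1]}B$, and (ii) follows. In (iii), the map $\Phi$ agrees on the convex set with a map as in (ii), by the extension after restriction principle of Ekeland and Hofer [EH]. \qed

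\section{Proof of Theorem 2.1}

We will repeatedly use a simple alternative. Suppose that during a time interval $[s,t]$ the drift vanishes outside $\cB_\rho$, and that $\s\osc_{[s,t]}B\le w$. A solution either misses $\cB_\rho$ during $[s,t]$ or visits it. Accordingly,
\begin{equation}\label{alt}
|X(t)-X(s)|\le w\qquad\text{or}\qquad |X(s)|,\ |X(t)|\le\rho+w .
\end{equation}
We also need a way to make $|z|$ very small near $y=0$ without making it large elsewhere.

\begin{lemma}\label{lem3.1}
For every $\Gamma\ge2$ there is a smooth vector field $v_t$ on $\bR^n$, supported in $\{|y|\le3/4\}$ and with $|v_t|\le1$, such that the orbits $(y(t),z(t))$, $0\le t\le1$, of the Hamiltonian $z\cdot v_t(y)$ satisfy
\[
|z(t)|\le2|z(0)|,\qquad\text{and}\qquad z(1)=z(0)/\Gamma\quad\text{if }\ |y(1)|\le1/4 .
\]
\end{lemma}

\noindent{\bf Proof.} Choose a smooth function $\varrho$ with $\varrho'\ge1/2$, such that $\varrho(s)=\Gamma s$ for $s\le1/(4\Gamma)$ and $\varrho(s)=s$ for $s\ge3/4$. This is possible because the required mean slope in between exceeds $2/3$. Let $v_t$ generate the isotopy
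\[
\psi_t(y)=(1-t)y+t\varrho(|y|)\,y/|y| .
\]
The orbits are $y(t)=\psi_t(y(0))$ and $z(t)=D\psi_t(y(0))^{-T}z(0)$. The matrix $D\psi_t$ is symmetric with eigenvalues at least $1/2$, and $D\psi_1=\Gamma\,\mathrm{Id}$ on $\psi_1^{-1}\{|y|\le1/4\}$. \qed

\noindent{\bf Proof of Theorem 2.1. Step 1.} We first choose a scale ratio $\lambda$ and three Hamiltonian diffeomorphisms. Let $M=4/\kappa$, and fix $0<\lambda\le1/(32M)$. If $q<\infty$, then $d/r+2/q>1$, and we also require
\begin{equation}\label{lam}
2\lambda^{2+q(d/r-1)}<1 .
\end{equation}

Let $g_2$ be the time-one map of $(\log M)\chi(x)\,y\cdot z$, where the smooth cutoff $\chi$ is supported in $\cB_{1/8}$ and equals $1$ on $\cB_{1/16}$. This map preserves the planes $\{y=0\}$ and $\{z=0\}$, and
\begin{equation}\label{g2}
g_2^{\pm1}(y,z)=(M^{\pm1}y,\ M^{\mp1}z)\qquad\text{on }\cB_{2\lambda}.
\end{equation}
Let $\Lambda\ge1$ be a Lipschitz constant for both $g_2$ and $g_2^{-1}$, and set $\theta=\kappa\lambda/(4\Lambda)$.

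Take $\Gamma=2\kappa/\theta$ in Lemma~3.1. Multiply the Hamiltonian by a cutoff in $z$ that equals $1$ for $|z|\le2\kappa$ and vanishes for $|z|\ge1/4$. The time-one map $g_1$ satisfies
\begin{equation}\label{g1}
g_1(S^-)\subset\{|z|\le2\kappa\},\qquad g_1(S^-)\cap\cB_{1/4}\subset\{|z|\le\theta/2\}.
\end{equation}
For $g_3=Jg_1^{-1}J^{-1}$, this becomes
\begin{equation}\label{g3}
g_3^{-1}(S^+)\subset\{|y|\le2\kappa\},\qquad g_3^{-1}(S^+)\cap\cB_{1/4}\subset\{|y|\le\theta/2\}.
\end{equation}

{\bf Step 2.} We now define $G$. Choose $0=t_0<t_1<\dots<t_5=1$ with $t_2-t_1=t_4-t_3=\lambda^2$. Let $G_0$ be the smooth Hamiltonian that runs the isotopies of $g_1$, $g_2$ and $g_3$ during $(t_0,t_1)$, $(t_2,t_3)$ and $(t_4,t_5)$ respectively, and has compact support in these time intervals. It is supported in $\cB_1$, and in $\cB_{1/8}$ during $(t_2,t_3)$.

We arrange time intervals in a binary tree. The root $[0,1]$ has generation $0$. An interval $I=[s,s+\lambda^{2k}]$ of generation $k$ has the two children
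\[
s+\lambda^{2k}[t_1,t_2]\qquad\text{and}\qquad s+\lambda^{2k}[t_3,t_4].
\]
Let $\cC$ be the Cantor set of times that belong to an interval of every generation. Summing over all intervals $I$ of the tree, we set
\[
G(x,t)=\sum_{I}G_0\big(\lambda^{-k}x,\ \lambda^{-2k}(t-s)\big).
\]
The terms have disjoint time supports, and the sum is locally finite outside $\{0\}\times\cC$. Moreover,
\begin{equation}\label{self}
G(x,t)=G\big(\lambda^{-k}x,\ \lambda^{-2k}(t-s)\big)\qquad\text{for }t\in I .
\end{equation}

Let us check that $G$ is tame. It is bounded, and $\cC$ is covered by $2^k\le\lambda^{-k}$ intervals of length $\lambda^{2k}$. A term of generation $k$ is supported in $\cB_{\lambda^k}$ and has gradient at most $C\lambda^{-k}$. So $|\nabla G|\le C/|x|$. While such a term is active,
\[
\|\nabla G(\cdot,t)\|_{L^p}\le C\lambda^{k(d/p-1)},\qquad 1\le p\le\infty .
\]
This gives $\nabla G\in L^{p,\infty}$ for all $p\le d$, which covers the case $q=\infty$. Terms of generation $k$ are active for a total time at most $(2\lambda^2)^k$. Hence for $q<\infty$, by \eqref{lam},
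\[
\|\nabla G\|_{L^{r,q}}^q\le C\sum_{k\ge0}\big(2\lambda^{2+q(d/r-1)}\big)^k<\infty .
\]

{\bf Step 3.} Let $I=[s,t]$ have generation $k$, and let $X=X(a,\cdot)$ with $a\notin N$. We say that $X$ \emph{crosses} $I$ if
\[
X(s)\in\lambda^kS^-\qquad\text{and}\qquad X(t)\in\lambda^kS^+ .
\]
We say that $I$ is \emph{quiet} if $\s\osc_IB\le\eta\lambda^k$. We claim that for a suitable $\eta\in(0,\theta]$, independent of $\s$:

\medskip
\emph{If $X$ crosses a quiet interval $I$ of generation $k$, then $X$ visits $\cB_{\lambda^k}$ during $I$ and crosses both children of $I$.}
\medskip

By \eqref{self}, the path $\lambda^{-k}X(s+\lambda^{2k}\,\cdot\,)$ solves the same equation with the rescaled Brownian path. So we may assume that $I=[0,1]$. In this step we write $x_i=(y_i,z_i)=X(t_i)$. Thus $x_0\in S^-$ and $x_5\in S^+$. By Gronwall's inequality, we can choose $\eta$ so small that
\begin{equation}\label{gron}
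|x_1-g_1(x_0)|,\ \ |x_3-g_2(x_2)|,\ \ |x_2-g_2^{-1}(x_3)|,\ \ |x_4-g_3^{-1}(x_5)|\ \le\ \theta/2 .
\end{equation}
The first inclusions in \eqref{g1} and \eqref{g3} give $|z_1|,|y_4|\le2\kappa+\theta$. During $[t_1,t_4]$ the drift vanishes outside $\cB_{1/8}$. By \eqref{alt}, either $|x_1|,|x_4|\le1/8+\theta$, or $|x_4-x_1|\le\theta$. In the latter case $|x_1|,|x_4|\le4\kappa+3\theta\le1/8$. So in both cases $x_1\in\cB_1$, and $g_1(x_0)$ and $g_3^{-1}(x_5)$ lie in $\cB_{1/4}$. The second inclusions in \eqref{g1} and \eqref{g3} now give
\begin{equation}\label{outer}
|z_1|\le\theta,\qquad|y_4|\le\theta .
\end{equation}

Next apply \eqref{alt} to $[t_1,t_2]$, with $\rho=\lambda$. We find that $|z_2|\le2\theta$ or $|x_2|\le2\lambda$. In the first case, the $z$-component of $g_2(x_2)$ has norm at most $2\Lambda\theta=\kappa\lambda/2$, because $g_2$ preserves $\{z=0\}$. In the second case it has norm at most $2\lambda/M=\kappa\lambda/2$, by \eqref{g2}. In the same way, \eqref{alt} applied to $[t_3,t_4]$ gives $|y_3|\le2\theta$ or $|x_3|\le2\lambda$. In both cases the $y$-component of $g_2^{-1}(x_3)$ has norm at most $\kappa\lambda/2$. With \eqref{gron} we conclude that
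\begin{equation}\label{inner}
|z_3|\le\kappa\lambda,\qquad|y_2|\le\kappa\lambda .
\end{equation}
Since $\theta\le\kappa\lambda$, the bounds \eqref{outer} and \eqref{inner} say that $X$ crosses both children. This proves the claim.

{\bf Final Step.} Let $\pi_k$ be the probability that there is no chain $I_0\supset I_1\supset\dots\supset I_k$ of quiet intervals of generations $0,\dots,k$. Then
\[
\pi_0=\bP\big(\osc_{[0,1]}B>\eta/\s\big)\le Ce^{-c/\s^2}.
\]
The rescaled increments of $B$ on the two children of the root are independent Brownian motions. Hence
\[
\pi_{k+1}\le\pi_0+\pi_k^2 .
\]
If $\pi_0\le1/4$, induction gives $\pi_k\le2\pi_0$ for all $k$. So in every case, with probability at least $1-4\pi_0$ there are such chains of every length.

On this event, suppose that $a\in S^-\setminus N$ and $X(a,1)\in S^+$. By Step~3, $X$ crosses every interval of each chain. So for every $k$ it visits $\cB_{\lambda^k}$ at a time within $\lambda^{2k}$ of $\cC$. The graph of $X$ is compact, and therefore meets $\{0\}\times\cC$. This contradicts $a\notin N$. \qed

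Set $G_\ell(x,t)=\ell^2G(x/\ell,t)$. If $X$ solves \eqref{sde} for $G_\ell$, then $X/\ell$ solves it for $G$, with $\s/\ell$ in place of $\s$. So Theorem~2.1 holds for $G_\ell$, with $\ell S^\pm$ in place of $S^\pm$.

\bigskip\noindent{\bf Proof of Corollary 2.1.} Take $H=\sum_iG_\ell(x-x_i,t)$. With overwhelming probability the conclusion of Theorem~2.1 holds for $G_\ell$, and $\s\osc_{[0,1]}B\le\e'$. If $\e'$ is small, no solution then visits two of the balls. So it suffices to treat one ball, centered at $0$.

A point of $K\cap\partial\cB_\ell$ has $|y|\ge\kappa\ell$. Hence $K'$ is compact and contains $K\setminus\inte\cB_\ell$. Let $a\in K^{\e'}\setminus N$. If the solution misses $\cB_\ell$, then $X(a,1)$ is within $\e'$ of $K^{\e'}\setminus\inte\cB_\ell$. Otherwise $a$ and $X(a,1)$ lie in $\cB_{\ell+\e'}$. For small $\e'$, the hypothesis on $K$ then forces $a\in\ell S^-$, and so
\[
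X(a,1)\in\cB_{\ell+\e'}\cap\{|y|\ge\kappa\ell\}.
\]
By compactness, in both cases $X(a,1)\in(K')^\e$ once $\e'$ is small enough. \qed

\section{Shearing a Box}

We prove Theorem~2.2 by translating the part of the box beyond a hyperplane $\{y_1=\text{const}\}$ by a small vector, and repeating this many times. The lifting map of Lalonde and McDuff [LM] performs such a translation symplectically, but it changes $z_1$ by the value of the Hamiltonian that generates the translation. We will make this change negligible by first drilling holes along the hyperplane. The first lemma drills one hole.

\begin{lemma}\label{lem4.1}
Let $P,P'\subset\bR^n$ be closed boxes with $P\subset\inte P'$. There is $c\in(0,1)$ with the following property. Let $\delta>0$ and $y^*\in\bR^n$, and let $K$ be a compact set such that $z\in P$ whenever $(y,z)\in K$ and $|y-y^*|\le\delta$. Then
\[
K\go\big(K\cap\{|y-y^*|\ge c\delta\}\big)\ \cup\ \{c\delta\le|y-y^*|\le\delta,\ z\in P'\}.
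\]
\end{lemma}

\noindent{\bf Proof.} After a translation, $y^*=0$ and $\{|z|\le s\}\subset P$ for some $s>0$. Choose a diffeomorphism $\zeta$ of $\bR^n$, equal to the identity outside $P'$, with $\zeta(P)\subset\{|z|<\kappa s\}$. Let $L\ge1$ bound the norms of $D\zeta$ and its inverse. Set $c=\kappa/L^2$ and $\ell=\sqrt{s\delta/L}$. The diffeomorphism
\[
\Psi(y,z)=(\tilde y,\tilde z)=\Big(\frac s\ell\,D\zeta(z)^{-T}y,\ \ \frac\ell s\,\zeta(z)\Big)
\]
preserves $y\cdot dz$, so it is symplectic. It has three properties:
\begin{itemize}
\item if $\Psi(y,z)\in\cB_\ell$, then $|y|\le\delta$ and $z\in P'$;
\item if $z\in P$, then $|\tilde z|<\kappa\ell$;
\item if $|y|<c\delta$, then $|\tilde y|<\kappa\ell$.
\end{itemize}
By the first two, Corollary~2.1 applies to $\Psi(K)$ and the ball $\cB_\ell$. By the last two, all points of $K$ with $|y|<c\delta$ are sent into $\cB_\ell$, and so are among those that are replaced. By the first and third, $\Psi^{-1}$ sends the inserted set into $\{c\delta\le|y|\le\delta,\ z\in P'\}$. We apply $\Psi$, the cut, and $\Psi^{-1}$ in turn. \qed

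For an open set $U\subset\bR^{2m}$, let $\Ham(U)$ be the group of time-one maps of smooth Hamiltonians with compact support in $U$. The next lemma says that, up to a factor of small energy, a Hamiltonian diffeomorphism can be produced without touching a perforated box. The proof uses the commutator trick of Eliashberg and Polterovich [EP]. It also uses Banyaga's fragmentation lemma [Ba]: given an open cover of $U$, every element of $\Ham(U)$ is a finite product of elements of groups $\Ham(W)$ with $W$ in the cover.

\begin{lemma}\label{lem4.2}
Let $Q$ be a closed box inside an open box $\Omega\subset\bR^{2m}$. Let $g\in\Ham(\inte Q)$ and $0<\rho<1/2$, and set
\[
Q_\delta=\{(y,z)\in Q:\ \dist(y,\delta\bZ^m)\ge\rho\delta\}.
\]
There is a constant $C$ such that for every $\delta>0$ we can write $g=g'g''$, where $g''\in\Ham(\Omega\setminus Q_\delta)$, and $g'$ is generated by a Hamiltonian that has compact support in $\Omega$ and is bounded by $C\delta$.
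\end{lemma}

\noindent{\bf Proof. Step 1.} Call a map depending on $\delta$ \emph{small} if it is generated as required of $g'$, with some constant independent of $\delta$. Products and inverses of small maps are small. So are their conjugates by arbitrary elements of $\Ham(\Omega)$, even ones that depend on $\delta$.

Write $Q=Y\times Z$ and $\Omega=Y'\times Z'$. The critical points of
\begin{equation}\label{cos}
f_\delta(y)=A\delta\sum_{i}\cos(\pi y_i/\delta)
\end{equation}
form the lattice $\delta\bZ^m$. Choose $A$, independent of $\delta$, so that $|\nabla f_\delta(y)|>\operatorname{diam}Z$ whenever $\dist(y,\delta\bZ^m)\ge\rho\delta$. The flow $T_t(y,z)=(y,z+t\nabla f_\delta(y))$ of the Hamiltonian $-f_\delta$ then satisfies $T_1(Q)\cap Q_\delta=\emptyset$. Also $T_t(Q)\subset\{|z|\le R\}$ for $0\le t\le1$, with $R$ independent of $\delta$.

{\bf Step 2.} We next localize $T_t$ inside $\Omega$. Let $\zeta:\bR^m\to Z'$ be a diffeomorphism that equals the identity near $Z$. For $y^*\in Y$, the map
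\[
E(y,z)=\big(y^*+D\zeta(z)^{-T}(y-y^*),\ \zeta(z)\big)
\]
is a symplectic embedding of $\bR^{2m}$ that equals the identity on $Q$. For some $s>0$, independent of $\delta$, it maps $\{|y-y^*|\le2s,\ |z|\le2R\}$ into $\Omega$. Let $\chi$ be a cutoff supported in this set and equal to $1$ on $\{|y-y^*|\le s,\ |z|\le R\}$. The time-one map $h$ of $-(\chi f_\delta)\circ E^{-1}$ is small. For $W=\inte Q\cap\{|y-y^*|<s\}$ we have $h(W)=ET_1(W)$, and this set is disjoint from $E(Q_\delta)=Q_\delta$. Hence for every $a\in\Ham(W)$, the identity
\[
a=\big(aha^{-1}h^{-1}\big)\big(hah^{-1}\big)
\]
expresses $a$ as a small map times an element of $\Ham(\Omega\setminus Q_\delta)$.

{\bf Step 3.} The sets $W$ cover $\inte Q$ and do not depend on $\delta$. By fragmentation and Step~2, $g=g_1'g_1''\cdots g_j'g_j''$, where $j$ is independent of $\delta$, each $g_i'$ is small, and each $g_i''\in\Ham(\Omega\setminus Q_\delta)$. Moving the small factors to the left only replaces them with conjugates. \qed

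We can now perform one translation. We return to the coordinates $x=(y_1,z_1,x')$.

\begin{lemma}\label{lem4.3}
Let $I\subset\bR$ and $Q_0\subset\bR^{2m}$ be closed boxes, and let $\Omega$ be an open box containing $Q_0$ and $Q_0+w$. Let $\alpha<\beta\le1$, and let $A$ be a compact subset of $\{y_1\le\alpha\}$. Then for every $\e>0$,
\[
A\cup\big([\alpha,1]\times I\times Q_0\big)\ \go\ A\cup\big([\alpha,\beta]\times I^\e\times\overline\Omega\big)\cup\big([\beta,1]\times I\times(Q_0+w)\big).
\]
\end{lemma}

\noindent{\bf Proof. Step 1.} Choose a closed box $Q=Y\times Z\subset\Omega$ whose interior contains $Q_0=Y_0\times Z_0$ and $Q_0+w$. Choose $g\in\Ham(\inte Q)$ that equals the translation by $w$ on $Q_0$. Let $c$ be the constant of Lemma~4.1 for $P=I\times Z_0$ and $P'=I^{\e/2}\times Z$. Set $\rho=c/6$, and fix $\alpha<\alpha'<\beta'<\beta$.

Consider the points $(\alpha',\xi)\in\bR^n$ with $\xi\in\delta\bZ^m$ and $\dist(\xi,Y_0)\le\delta$. For small $\delta$, the closed balls of radius $\delta/3$ about them are disjoint and lie in $(\alpha,\beta')\times Y$. We apply Lemma~4.1, with radius $\delta/3$, at each of these points in turn. This takes our initial set to a compact set
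\[
K_1\subset A\cup\big([\alpha,\beta']\times I^{\e/2}\times Q\big)\cup\big([\beta',1]\times I\times Q_0\big)
\]
on which $\dist(y,\{\alpha'\}\times\delta\bZ^m)\ge c\delta/3=2\rho\delta$. In particular,
\begin{equation}\label{holes}
x\in K_1\ \text{ and }\ |y_1-\alpha'|\le\rho\delta\quad\Longrightarrow\quad x'\in Q_\delta .
\end{equation}

{\bf Step 2.} Write $g=g'g''$ as in Lemma~4.2. Let $L_s$, $s\in\bR$, be a smooth Hamiltonian with compact support in $\Omega$ that does the following:
\begin{itemize}
\item during $[\alpha',\alpha'+\rho\delta]$ it generates $g''$ and is supported in $\Omega\setminus Q_\delta$;
\item during $[\beta',\beta]$ it generates $g'$ and satisfies $|L_s|\le C'\delta$, with $C'$ independent of $\delta$;
\item at all other times it vanishes.
\end{itemize}
Let $\varphi_s$ be its flow, so that $\varphi_s=\mathrm{id}$ for $s\le\alpha'$ and $\varphi_s=g$ for $s\ge\beta$. The lifting map
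\[
\Phi(y_1,z_1,x')=\big(y_1,\ z_1-L_{y_1}(\varphi_{y_1}(x')),\ \varphi_{y_1}(x')\big)
\]
is a symplectic diffeomorphism of $\bR^d$. Indeed, it equals the identity for $y_1\le\alpha'$, and it conjugates the flow of the Hamiltonian $z_1$ to that of $z_1+L_{y_1}(x')$.

The map $\Phi$ fixes $A$, preserves $y_1$, and preserves the condition $x'\in\Omega$. By \eqref{holes}, it does not change $z_1$ on $K_1\cap\{y_1\le\beta'\}$. For $\beta'\le y_1\le\beta$ it changes $z_1$ by at most $C'\delta$, and for $y_1\ge\beta$ it equals $\mathrm{id}\times g$. If $C'\delta\le\e/2$, then $\Phi(K_1)$ lies in the desired set, and Lemma~2.2 completes the proof. \qed

\noindent{\bf Proof of Theorem 2.2.} Let $k$ be large. For $j=0,\dots,k-1$ in turn, apply Lemma~4.3 with
\[
\alpha=j/k,\qquad\beta=(j+1)/k,\qquad Q_0=Q+\alpha v,\qquad w=v/k,
\]
and with $1/k$ in place of $\e$. For $\Omega$ we take the open box obtained by enlarging $Q_0$ by $(|v|+1)/k$ on every side. For $A$ we take the union of the middle pieces $[\alpha,\beta]\times I^{1/k}\times\overline\Omega$ from the earlier steps. The final set lies within distance $O(1/k)$ of $\Sigma$. \qed

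\section{Hofer Energy, Fixed Points and Rigidity}

\noindent{\bf Proof of Theorem 1.3 (i).} Let $0<\delta<1/2$, $\ell=\delta/4$ and $\Gamma=2/(\kappa\ell)$. Let $\Xi$ be the set of $\xi\in2\delta\bZ^n$ with $|\xi|\le2$. We move the ball $\cB_1$ in three stages.

First, with $v_t$ as in Lemma~3.1, we use the Hamiltonian
\[
\chi(z)\sum_{\xi\in\Xi}\delta\,z\cdot v_t\big((y-\xi)/\delta\big),
\]
where $0\le\chi\le1$, $\chi=1$ for $|z|\le2$, and $\chi=0$ for $|z|\ge3$. Its Hofer norm is at most $6\delta$. The image of $\cB_1$ lies in $\{|y|\le1+\delta,\ |z|\le2\}$, and on this image $|z|<\kappa\ell$ whenever $\dist(y,\Xi)\le\ell$.

Second, we apply Corollary~2.1 to the balls $(\xi,0)+\cB_\ell$, $\xi\in\Xi$. This costs $O(\delta^2)$ in Hofer norm and produces a compact set on which
\[
|z|\le2,\qquad\dist(y,2\delta\bZ^n)\ge\kappa\delta/4 .
\]

Third, we use the function $f_{2\delta}$ of \eqref{cos} on $\bR^n$. We choose $A$, independent of $\delta$, so that $|\nabla f_{2\delta}|\ge5$ on the last set. The time-one map of $f_{2\delta}$ sends that set into $\{|z|\ge3\}$. After a cutoff far from the orbits of the set, this Hamiltonian has compact support and Hofer norm $O(\delta)$.

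By Lemma~2.2, $\cB_1\go K'$ for a compact set $K'\subset\{|z|\ge3\}$, by a Hamiltonian of Hofer norm $O(\delta)$. It remains to take $\delta$ small. \qed

\noindent{\bf Proof of Theorem 1.3 (ii). Step 1.} We start with a smooth map all of whose fixed points are strongly hyperbolic. Let $f(y,z)=(\hat y,\hat z)$, where
\[
\hat z_i=z_i+30\sin y_i,\qquad\hat y_i=y_i+30\sin\hat z_i .
\]
This is the time-one map of a smooth periodic Hamiltonian, and its fixed points in $\bR^d$ form the lattice $\pi\bZ^d$. At each of them, $Df$ is a direct sum of $2\times2$ blocks with determinant $1$ and trace $2\pm900$. So each block has real eigenvalues $\mu,1/\mu$ with $|\mu|\ge800=8/\kappa$. We conjugate $f$ by a periodic Hamiltonian diffeomorphism that is supported near these points, fixes them, and has suitable derivatives there. We may then assume that $Df$ is diagonal at each fixed point, expanding in $y$ and contracting in $z$.

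Hence there is $\ell\in(0,1/2)$ such that, in coordinates centered at any fixed point,
\begin{equation}\label{hyp}
|z(f(x))|\le\kappa\ell/2,\qquad|y(f^{-1}(x))|\le\kappa\ell/2\qquad\text{for }x\in\cB_{2\ell}.
\end{equation}
Here $y(\cdot)$ and $z(\cdot)$ denote components. Let $L\ge1$ be a Lipschitz constant for $f^{-1}$. Choose $0<\gamma\le\kappa\ell/(4L)$ so small that $|f(x)-x|\le3\gamma$ implies $\dist(x,\pi\bZ^d)\le\ell$.

{\bf Step 2.} Let $H$ run $\sum_{p\in\pi\bZ^d}G_\ell(x-p,t)$ at double speed during $[0,1/2]$, and generate $f$ during $[1/2,1]$. For $a\notin N$, set $a'=X(a,1/2)$. With overwhelming probability, the conclusion of Theorem~2.1 holds for the first half, $\s\osc_{[0,1]}B\le\gamma$, and $|\phi(a)-f(a')|\le\gamma$ for all $a\notin N$.

On this event, suppose that $|\phi(a)-a|<\gamma$ for some $a\notin N$. Then $|f(a')-a|\le2\gamma$. We claim that $a$ and $a'$ lie within $2\ell$ of the same fixed point. If the solution visits a ball $p+\cB_\ell$ during $[0,1/2]$, it visits no other, and the claim follows from \eqref{alt}. Otherwise $|a'-a|\le\gamma$, so $|f(a')-a'|\le3\gamma$, and the claim follows from the choice of $\gamma$. In coordinates centered at this fixed point, \eqref{hyp} gives
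\[
|z(a)|\le|z(f(a'))|+2\gamma\le\kappa\ell,\qquad|y(a')|\le|y(f^{-1}(a))|+2L\gamma\le\kappa\ell .
\]
So $a\in\ell S^-$ and $a'\in\ell S^+$. This contradicts Theorem~2.1. \qed

For the rigid half of Theorem~1.1 we use the following result of Luo and Zhao [LZ, Theorem~1.2 and its proof in Sections~2--4]. There is $\bar\delta=\bar\delta(d)>0$ with the following property. Suppose that a drift $u$ satisfies
\begin{equation}\label{form}
\int|u(x,t)|^2f(x)^2\,dx\le\delta\int|\nabla f|^2\,dx+k(t)\int f^2\,dx
\end{equation}
for all $f\in H^1(\bR^d)$ and almost every $t$, where $\delta<\bar\delta$ and $k\in L^1(0,1)$. Then $dX=u\,dt+dB$ has a flow of homeomorphisms made of strong solutions. This flow is the limit in probability, locally uniformly, of the flows of drifts of the form $1_{E_j}(t)\,(u*_x\eta_j)$. Here $\eta_j$ are standard mollifiers and $E_j$ are sets of times, and each of these drifts is bounded together with its spatial derivatives.

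\bigskip\noindent{\bf Proof of Theorem 1.1. Step 1.} Assume \eqref{lps}, and let $u=J\nabla H$. By the inequalities of H\"older, Gagliardo-Nirenberg and Young, \eqref{form} holds for every $\delta>0$ with
\[
k(t)=C_\delta\big(1+\|u(\cdot,t)\|_{L^r}^{2/(1-d/r)}\big).
\]
In the periodic case, we apply these inequalities on each period cell and sum. The function $k$ is integrable because $2/(1-d/r)\le q$. The same holds for the drift $\s^{-1}u(\s x,t)$ of the process $X/\s$.

The approximating drifts come from Hamiltonians $H_j$ that are obtained from $H$ by a spatial mollification and a time cutoff. So $H_j$ is periodic or of compact support when $H$ is, and $\|H_j\|\le\|H\|$. Along a subsequence, almost surely $\phi$ is the locally uniform limit of the time-one maps $\phi_j$ of $H_j(x+\s B(t),t)$. After a further mollification in time, we may take these last Hamiltonians to be smooth.

Since $\phi$ is continuous, the hypotheses of (G) and (H) extend from almost every point of the closed ball to every point. In (G), the maps $\phi_j$ send the ball into cylinders whose radii tend to $\rho$, so $\rho\ge R$ by [G]. In (H), the map $\phi_j$ displaces the ball for large $j$, so $\|H\|\ge\pi R^2$ by [H]. In (CZ), each $\phi_j$ has a fixed point in $[0,2\pi]^d$ by [CZ], and any accumulation point of these is fixed by $\phi$. This proves (i).

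{\bf Step 2.} Assume that \eqref{lps} fails. Given a tame $H$ and $\tau\in(0,1)$, let $H^\tau(x,t)=\tau^{-1}H(x,t/\tau)$ for $t\le\tau$, and $H^\tau=0$ afterwards. Then $H^\tau$ is tame and $\|H^\tau\|=\|H\|$. By Brownian scaling, the map $\phi$ for $(H^\tau,\s)$ has the same law as the map $\phi$ for $(H,\s\sqrt\tau)$. Now take $\tau$ small. Theorem~1.3 shows that (H) and (CZ) fail with probability at least $1-\e$. Theorem~1.2, with $V$ a cylinder of radius less than $1/2$, does the same for (G). This proves (ii). \qed

\noindent{\bf Proof of Corollary 1.1.} The first assertion is part of Theorem~1.2. The drift of $X/\s$ has $L^{d,\infty}$ norm $\s^{-2}\|\nabla H\|_{L^{d,\infty}}$. By the Sobolev inequality, it satisfies \eqref{form} with $k=0$ and $\delta=C\s^{-4}$. So Step~1 above applies when $\s$ is large. By Lemma~2.1 and Fubini's theorem, the flow of [LZ] agrees almost everywhere with ours. Hence (G) holds almost surely. Since the cube contains a ball of radius $1/2$, this rules out \eqref{cube}. \qed

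\end{document}
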